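# An elementary proof of the Coupet–Pinchuk–Sukhov theorem on partial analyticity of CR mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupet, Pinchuk and Sukhov proved that if a smooth CR map from a minimal real-analytic hypersurface to a real-algebraic set has transcendence degree $m$, then the target contains a product manifold with an $m$-dimensional complex factor. We give a short, complete proof. It quotes no CR extension theorem and uses neither separate meromorphy nor elimination theory. Its deepest ingredient is Levi's continuity theorem of 1910.

## 1. Introduction

Let $X\subset\mathbb C^n$, $n\ge2$, be a real-analytic hypersurface. It is *minimal* at $p$ if it contains no germ of a complex hypersurface through $p$. Smooth means $C^\infty$.

Let $f:(X,p)\to\mathbb C^N$ be a smooth CR germ. Its *generic rank* $r$ is the maximal real rank of $df$ on a sufficiently small neighbourhood of $p$. Its *transcendence degree* $m$ is the largest number of components of $f$ that are algebraically independent over the holomorphic germs at $p$. For minimal $X$, this is the transcendence degree of the field generated by the components over the meromorphic germs.

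A set $Y\subset\mathbb C^N$ is *$(d,m)$-flat* at a point if it contains a $d$-dimensional real-analytic submanifold through that point which a local biholomorphism of $\mathbb C^N$ maps onto $\Gamma\times D$. Here $\Gamma\subset\mathbb C^{N-m}$ is a real-analytic submanifold and $D\subset\mathbb C^m$ is a domain.

**Theorem** ([CPS], Main Theorem). *Let $X$ be minimal at $p$, let $Y\subset\mathbb C^N$ be a real-algebraic set, and let $f:(X,p)\to Y$ be a smooth CR germ of generic rank $r$ and transcendence degree $m$. Then every neighbourhood of $f(p)$ contains a point at which $Y$ is $(\max(r,2m),m)$-flat.*

The conclusion is printed in [CPS] as "$(r,m)$-flat", and the proof there (Proposition 2.1) gives some dimension $\ge r$. For $r\ge2m$ our statement is the printed one. For $r<2m$, which can happen (see §5), the printed dimension must be read as "at least $r$", since $\dim(\Gamma\times D)\ge2m$.

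### Previous proofs

The proof in [CPS] builds on work of Pinchuk and of Pushnikov [Pu]. Its analytic core is the meromorphic extension of certain CR quotients. It uses:

- Tumanov's extension theorem and a boundary uniqueness theorem for sets of positive measure;
- Trépreau's theorem [T], at $p$ and at all nearby points;
- Rothstein's separate meromorphy theorem, twice;
- the extension of meromorphic functions to envelopes of holomorphy.

Its algebraic part uses discriminants and iterated resultants.

Meylan, Mir and Zaitsev [MMZ2] extended the method to sources of any codimension, replacing the resultants by a study of the Zariski closure of the graph. Targets without complex curves were also treated in [CDMS]. The paper [MMZ2] quotes its meromorphic extension theorem from [MMZ1]; see also Damour [D]. That theorem rests on wedge extension and deformations of analytic discs. Merker's simplification of it [Me] uses propagation of wedge extendability. Mir [Mi] allows real-analytic targets, but his conclusion is analyticity on a dense open set.

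### What is new

The contribution is the proof, which makes three simplifications.

1. Meromorphy on one side of $X$ follows by freezing the conjugate variables in a power series (Lemma 5). This removes both uses of Rothstein's theorem, the exceptional set of transversal discs, and the removal of singularities along that set.
2. All extension across $X$ comes from translates of one explicit polynomial disc (Lemmas 1–3). The theorems of Tumanov and Trépreau, envelopes of holomorphy and measure theory are not needed.
3. The algebraic part reduces to a single linear dependence, identity (3).

We also obtain the product structure by an ambient biholomorphism. Proposition 2.1 of [CPS] constructs a real-analytic CR parametrization. Like [CPS], we treat only hypersurface sources.

Several ideas are borrowed. Transcendence degree and the differentiation of a shortest relation come from [Pu, CPS]. Reflection in a transversal variable is due to Lewy and Pinchuk. The use of the constant term of an algebraic equation for the target's defining function is from [MMZ2]. The conclusions of Lemmas 2 and 3 are known (see [BT, T] for the holomorphic statements), and the proof of Lemma 3 is the jump argument of [AH].

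### Tools

We use the implicit function and rank theorems and three classical facts. Let $\Delta$ be the unit disc.

- **Borel's lemma.** The normal derivatives of a smooth function along a hyperplane can be prescribed to be arbitrary smooth functions.
- **Dolbeault's lemma.** A smooth $\bar\partial$-closed $(0,1)$-form is locally $\bar\partial$ of a smooth function.
- **The Hartogs–Levi theorem** ([L]; [S, Chapter 1]). Let $G\subset\mathbb C^n$ be a domain, $G_0\subset G$ a nonempty open set, and $0<\eta<1$. Every holomorphic (resp. meromorphic) function on
$$\big(G\times\{1-\eta<|\lambda|<1\}\big)\cup(G_0\times\Delta)\tag{1}$$
extends holomorphically (resp. meromorphically) to $G\times\Delta$.

## 2. A polynomial disc

Take $p=0$, and let $\rho(Z,\bar Z)$ be a real-analytic defining function of $X$. Choose holomorphic coordinates $Z=(z,w)\in\mathbb C^{n-1}\times\mathbb C$ with $w=2i\rho(Z,0)$. Then every monomial of $\rho-\operatorname{Im}w$ contains both a barred and an unbarred variable. By minimality, $\rho\not\equiv0$ on $\{w=0\}$. Hence
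$$\rho=\operatorname{Im}w+q(z)+O\big(|z|^{k+1}+|w||Z|\big),\qquad q(z)=\sum_{\alpha,\beta\ne0}q_{\alpha\beta}z^\alpha\bar z^\beta,\tag{2}$$
where $q\neq0$ is real and homogeneous of degree $k\ge2$.

Near $0$, $X$ is a graph $\operatorname{Im}w=\phi(z,\operatorname{Re}w)$ with $\phi(0)=0$ and $d\phi(0)=0$. A *box* is a set
$$B=B_\delta=\{|z|<\delta,\ |\operatorname{Re}w|<\delta,\ |\operatorname{Im}w|<\delta\}$$
with $\delta$ small. Its parts $B^\pm=B\cap\{\pm\rho>0\}$, above and below the graph, are connected.

**Lemma 1.** *After replacing $(\rho,w)$ by $(-\rho,-w)$ if necessary, there are polynomial maps $\gamma:\mathbb C\to\mathbb C^n$, arbitrarily small on $\bar\Delta$, with $\gamma(0)=0$ and $\rho\circ\gamma>0$ on $\partial\Delta$.*

*Proof.* Fix $\alpha,\beta$ with $q_{\alpha\beta}\ne0$. For $x,y\in\mathbb C^{n-1}$ put $z(\lambda)=\lambda^{|\beta|}x+\lambda^{|\alpha|}y$. The mean of $q(z(\lambda))$ over $\partial\Delta$ is a polynomial in $x,\bar x,y,\bar y$, in which $x^\alpha\bar y^\beta$ has coefficient $q_{\alpha\beta}$. So we can fix $x,y$ for which this mean $c$ is nonzero. After the sign change, if needed, $c>0$.

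The real trigonometric polynomial $q(z(\lambda))$ on $\partial\Delta$ equals $c-\operatorname{Im}w(\lambda)$ for some polynomial $w(\lambda)$ with $w(0)=0$. Put $\gamma(\lambda)=(\varepsilon z(\lambda),\varepsilon^kw(\lambda))$. By (2), $\rho\circ\gamma=c\varepsilon^k+O(\varepsilon^{k+1})$ on $\partial\Delta$, which is positive for small $\varepsilon>0$. ∎

We keep this choice of sign.

**Lemma 2.** *Every holomorphic (resp. meromorphic) function $\mu$ on $B^+$ extends holomorphically (resp. meromorphically) to a neighbourhood of $0$.*

*Proof.* Let $B=B_\delta$ and $e=(0,i\delta/2)\in B^+$. Take $\gamma$ from Lemma 1 so small that $\gamma(\bar\Delta)\subset B_{\delta/2}$ and $e+\gamma(\bar\Delta)\subset B^+$. Since $B^+$ is the part of $B$ above a graph, also $[0,1]e+\gamma(\partial\Delta)\subset B^+$.

Put $G=B_\eta+[0,1]e$ and $G_0=B_\eta+e$. For small $\eta$, the submersion $(Z,\lambda)\mapsto Z+\gamma(\lambda)$ maps the set (1) into $B^+$. By Hartogs–Levi, $\mu(Z+\gamma(\lambda))$ extends to a function $\tilde\mu$ on $G\times\Delta$.

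Since $\gamma(0)=0$, we have $\tilde\mu(\cdot,0)=\mu$ on $G_0$. In particular the polar set of $\tilde\mu$ does not contain $G\times\{0\}$, so $\tilde\mu(\cdot,0)$ is holomorphic (resp. meromorphic) on $G$, a neighbourhood of $0$. The set $G\cap B^+$ is connected, since each of its points can be moved upwards into $G_0$. Hence $\tilde\mu(\cdot,0)=\mu$ on all of it. ∎

Extend $\phi(z,s)$ to complex $s$ by its power series. The substitution $w=s+i\phi(z,s)$ defines real-analytic coordinates $(z,s)$ near $0$. In them, $X=\{\operatorname{Im}s=0\}$ and $\rho$ has the sign of $\operatorname{Im}s$. For fixed $z$, the change from $w$ to $s$ is biholomorphic.

Derivatives $\partial_{\bar z_j}$ will always refer to the coordinates $(z,w)$. The CR functions on $X$ are those annihilated by
$$L_j=\partial_{\bar z_j}-(\rho_{\bar z_j}/\rho_{\bar w})\,\partial_{\bar w},\qquad 1\le j\le n-1.$$

**Lemma 3.** *Every smooth CR germ $u$ at $0$ is the restriction to $X$ of a smooth function on some box $B$ that is holomorphic on $B^-$.*

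*Proof.* Write $s=\sigma+i\tau$. By Borel's lemma, $u$ has a smooth extension $\tilde u$ whose Taylor series in $\tau$ is $\sum_\nu(i\tau)^\nu\partial_\sigma^\nu u/\nu!$. Then $\partial_{\bar s}\tilde u$, and hence $\partial_{\bar w}\tilde u$, vanishes to infinite order on $X$.

Since $L_ju=0$, the function $\psi=\partial_{\bar z_j}\tilde u$ vanishes on $X$. Moreover $\partial_{\bar w}\psi$ vanishes there to infinite order. If $\psi=\rho^\nu\chi$ with $\nu\ge1$, then $\partial_{\bar w}\psi=\nu\rho^{\nu-1}\rho_{\bar w}\chi+O(\rho^\nu)$ forces $\chi|_X=0$. By induction, $\bar\partial\tilde u$ vanishes to infinite order on $X$.

The form equal to $\bar\partial\tilde u$ where $\rho>0$ and to $0$ elsewhere is therefore smooth and $\bar\partial$-closed. Write it as $\bar\partial v$ on a box $B$. Then $v$ is holomorphic on $B^-$, and $\tilde u-v$ is holomorphic on $B^+$. By Lemma 2, $(\tilde u-v)|_{B^+}$ extends to a holomorphic function $v_1$ near $0$. The required function is $v+v_1$. ∎

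## 3. Independence of CR functions

Let $\mathcal O$, $\mathcal A$ and $\mathcal C$ be the rings of germs on $(X,0)$ of restrictions of holomorphic functions, complex-valued real-analytic functions, and smooth CR functions. A holomorphic germ is determined by its restriction to $X$.

Call a smooth germ on $(X,0)$ *generically nonzero* if it has a representative whose zero set is nowhere dense. A product of such germs is again generically nonzero.

Call a smooth function on a box $B$ *admissible* if, on $B^+$, it is real-analytic and holomorphic in $w$. Let $\mathcal R$ be the ring of germs on $(X,0)$ of restrictions of admissible functions.

**Lemma 4.**

(a) *$\mathcal R$ contains $\mathcal A$ and the conjugates of all elements of $\mathcal C$.*

(b) *If $F$ is admissible, so is $\partial_{\bar z_j}F$, and $L_jF=\partial_{\bar z_j}F$ on $X$.*

(c) *An admissible function that vanishes on a nonempty open subset of $X\cap B$ vanishes on $B^+$. Hence nonzero elements of $\mathcal R$ and of $\mathcal C$ are generically nonzero.*

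*Proof.* (a) Use the coordinates $(z,s)$. An element of $\mathcal A$ extends to complex $s$ by its power series. If $U(z,s)$ extends $u\in\mathcal C$ as in Lemma 3, then $\overline{U(z,\bar s)}$ is an admissible extension of $\bar u$.

(b) The derivatives commute, and $\partial_{\bar w}F=0$ on $X$ by continuity.

(c) Near a point of the open subset, redefine the function as $0$ on $B^-$. By Morera's theorem it is then holomorphic on each line $z=\text{const}$, so it vanishes near that point. Being real-analytic on the connected set $B^+$, it vanishes on $B^+$. This gives the last claim for $\mathcal R$, and conjugation gives it for $\mathcal C$. ∎

The next observation replaces separate meromorphy.

**Lemma 5.** *Let $F,E$ be real-analytic on a domain $\Omega\subset\mathbb C^n$, with $E\not\equiv0$ and $E\,\bar\partial F=F\,\bar\partial E$. Then $F/E$ agrees on a dense open set with a meromorphic function on $\Omega$.*

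*Proof.* Near any point of $\Omega$, write the functions as $F(Z,\bar Z)$ and $E(Z,\bar Z)$, with $F(Z,\zeta)$ and $E(Z,\zeta)$ holomorphic on a polydisc. The hypothesis is the power series identity $E\,d_\zeta F=F\,d_\zeta E$. So for each $Z$, the functions $F(Z,\cdot)$ and $E(Z,\cdot)$ are linearly dependent. Fix $\zeta_0$ with $E(\cdot,\zeta_0)\not\equiv0$. Then
$$\frac{F(Z,\bar Z)}{E(Z,\bar Z)}=\frac{F(Z,\zeta_0)}{E(Z,\zeta_0)}$$
on the dense open set where both denominators are nonzero. The right side is meromorphic, and these local meromorphic functions agree on overlaps. ∎

**Proposition 6.** *Let $u_1,\dots,u_l\in\mathcal C$ be linearly independent over $\mathcal O$, and let $F_1,\dots,F_l\in\mathcal R$ be not all zero. Then $\sum F_iu_i$ is generically nonzero.*

*Proof.* Suppose not. Take a counterexample $(F_i)$ with the fewest nonzero entries, say with $F_1\ne0$. Then $\sum F_iu_i$ vanishes on an open subset of $X$ whose closure contains $0$. Since $L_ju_i=0$, so does
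$$\sum_i(F_1L_jF_i-F_iL_jF_1)\,u_i.$$
These coefficients lie in $\mathcal R$, and they vanish for $i=1$ and whenever $F_i=0$. By the choice of $(F_i)$, they all vanish.

Extend the $F_i$ admissibly to a box $B$. They are holomorphic in $w$ on $B^+$, so Lemma 4(b) and (c) give
$$F_1\,\bar\partial F_i=F_i\,\bar\partial F_1\quad\text{on }B^+.$$
By Lemma 5, each $F_i/F_1$ is meromorphic on $B^+$. By Lemma 2, it extends meromorphically to a neighbourhood of $0$. Taking a common denominator, we find holomorphic germs $\theta_i$, with $\theta_1\ne0$, such that $\theta_1F_i=F_1\theta_i$ on $B^+$ near $0$. By continuity this holds on $X$, and so
$$\theta_1\sum F_iu_i=F_1\sum\theta_iu_i.$$
By independence, $\sum\theta_iu_i$ is a nonzero element of $\mathcal C$. By Lemma 4(c), the right side is generically nonzero. Hence so is $\sum F_iu_i$, a contradiction. ∎

**Corollary 7.** *Let $g_1,\dots,g_m\in\mathcal C$ be algebraically independent over $\mathcal O$, and let $t=(t_1,\dots,t_m)$. For every nonzero polynomial $c\in\mathcal A[t,\bar t]$, the germ $c(g,\bar g)$ is generically nonzero.*

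*Proof.* The monomials $g^\alpha$ are linearly independent over $\mathcal O$. Write $c=\sum c_{\alpha\beta}t^\alpha\bar t^\beta$ and put $F_\alpha=\sum_\beta c_{\alpha\beta}\bar g^\beta\in\mathcal R$. Proposition 6, applied to $\bar F_\alpha=\sum_\beta\bar c_{\alpha\beta}g^\beta$, shows that some $F_\alpha$ is nonzero. Now apply it to $c(g,\bar g)=\sum F_\alpha g^\alpha$. ∎

## 4. Proof of the Theorem

Fix an open neighbourhood $V$ of $f(0)$. Taking a sum of squares, write $Y=\{P=0\}$ with one real polynomial $P$. Order the target coordinates $(t,y)\in\mathbb C^m\times\mathbb C^{N-m}$ so that $f=(g,h)$, where the components of $g$ are algebraically independent over $\mathcal O$.

### Step 1. One identity

By the maximality of $m$, for each $j$ there is a nonzero $Q_j\in\mathcal O[t,y_j]$ with $Q_j(g,h_j)=0$. Choose it of least degree in $y_j$. This degree is positive, by the independence of $g$. Therefore $(\partial Q_j/\partial y_j)(g,h_j)$ is a nonzero element of $\mathcal C$.

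Let $K$ be the fraction field of the integral domain $\mathcal A[t,\bar t]$. The quotient of $K[y,\bar y]$ by all the $Q_j$ and $\bar Q_j$ is finite-dimensional over $K$. So the powers of $P$ are linearly dependent in it. Clearing denominators and factoring out the lowest power of $P$ gives an identity in $\mathcal A[t,\bar t,y,\bar y]$:
$$P^\nu\,(c_0+c_1P+\dots+c_lP^l)=\sum_j\big(A_jQ_j+A_j'\bar Q_j\big),\tag{3}$$
where $c_i\in\mathcal A[t,\bar t]$ and $c_0\ne0$. Only finitely many germs occur. Thus (3) and the equations $Q_j(g,h_j)=0$ hold for all $Z$ in one neighbourhood of $0$ in $X$.

### Step 2. A family of complex manifolds in $Y$

By Corollary 7 and Lemma 4(c), the germ
$$c_0(g,\bar g)\prod_j\frac{\partial Q_j}{\partial y_j}(g,h_j)$$
is generically nonzero. The set where $\operatorname{rank}df\ge r$ is open and has $0$ in its closure. So there is $a\in X$ near $0$ at which this product is nonzero, $\operatorname{rank}df_a\ge r$, and $f(a)\in V$.

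By the implicit function theorem, near $(a,f(a))$ the equations $Q_j=0$ are equivalent to $y=H(Z,t)$, with $H$ holomorphic. Put
$$\Phi(Z,t)=(t,H(Z,t)),$$
and let $\tilde X$ be a small neighbourhood of $(a,g(a))$ in $X\times\mathbb C^m$.

Since $P(f(a))=0$, the bracket on the left of (3) is nonzero at $(a,f(a))$, and hence nearby. So (3) forces $P\circ\Phi=0$ on $\tilde X$, and
$$\Phi(\tilde X)\subset Y\cap V.$$
Also $f(Z)=\Phi(Z,g(Z))$ for $Z\in X$ near $a$. Hence $\Phi|_{\tilde X}$ has real rank at least $r$ at $(a,g(a))$, and everywhere after shrinking $\tilde X$.

### Step 3. The product structure

A proper complex-analytic subset of a domain cannot contain a real hypersurface. So we can choose $b=(Z_0,t_0)\in\tilde X$ near which the holomorphic map $\Phi$ has constant rank. Near $b$, it is then a submersion onto a complex submanifold $W\subset\mathbb C^N$. By the form of $\Phi$, we have $\ker d\Phi_b=E\times\{0\}$ for a complex subspace $E\subset\mathbb C^n$.

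Let $\Sigma$ be a small neighbourhood of $Z_0$ in a complex affine subspace complementary to $E$, and let $D$ be a small ball about $t_0$. Then $\Phi$ maps $\Sigma\times D$ biholomorphically onto a neighbourhood of $\Phi(b)$ in $W$. There are two cases.

- If $E\not\subset T_{Z_0}X$, then $E+T_{Z_0}X=\mathbb C^n$, so $\Phi|_{\tilde X}$ is a submersion to $W$ at $b$. Hence $Y$ contains a neighbourhood of $\Phi(b)$ in $W$. Put $\Gamma=\Sigma$.
- If $E\subset T_{Z_0}X$, then $\Sigma$ is transverse to $X$. Put $\Gamma=\Sigma\cap X$. Its tangent space at $Z_0$ is a complement of $E$ in $T_{Z_0}X$.

In both cases, after shrinking, $\Phi(\Gamma\times D)\subset Y$. Moreover $\dim\Gamma+2m$ is the real rank of $\Phi|_{\tilde X}$ at $b$, so it is at least $r$. Replace $\Gamma$ by a real-analytic submanifold of it through $Z_0$ of dimension $\max(r-2m,0)$.

Finally, let $E'$ be a complex complement of $T_{\Phi(b)}W$ in $\mathbb C^N$. The map
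$$(\Sigma\times E')\times D\to\mathbb C^N,\qquad(Z,v,t)\mapsto\Phi(Z,t)+v,$$
is biholomorphic near $(Z_0,0,t_0)$, and it sends $(\Gamma\times\{0\})\times D$ into $Y$. Thus $Y$ is $(\max(r,2m),m)$-flat at $\Phi(b)\in V$. ∎

## 5. The case $r<2m$ occurs

This example only explains the maximum in the statement. Let $X=\{\operatorname{Im}w=|z|^2\}\subset\mathbb C^2$ and $Y=\mathbb C^2\times\{0\}$. Put $v=(-iw)^{-1/2}$, with the principal branch, and
$$f=\big(e^{-v},e^{-\sqrt2\,v},0\big),\qquad f(0)=0.$$
This is a smooth CR map. It factors through $w$, so $r\le2$.

A nontrivial relation $\sum\theta_{jl}\,e^{-(j+\sqrt2\,l)v}=0$ over $\mathcal O$ would persist on the side $\operatorname{Im}w>|z|^2$. Restrict it to a ray $(\tau x,i\tau)$, $\tau\downarrow0$, with $x$ generic. Each nonzero $\theta_{jl}$ then behaves like a power of $\tau$, while $v=\tau^{-1/2}$. The term with least $j+\sqrt2\,l$ dominates, so no such relation exists. Hence $m=2$ and $r<2m$.
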